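\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1.185in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\FP}{FP}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\co{\colon}
\newcommand\es{\varnothing}

\title{Infinite generation in the homology of the Johnson filtration of $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\IA_n$ be the Torelli subgroup of $\Aut(F_n)$. We prove that every term after the first of its
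Johnson filtration or of its lower central series has infinite dimensional rational homology in
each degree from $n-1$ up to the cohomological dimension $2n-3$. In the same degrees, we show that
$\IA_n$ itself has nonzero cohomology with coefficients in an $n$-dimensional family of characters,
and that its finite-index subgroups have unbounded Betti numbers.
\end{abstract}

\section{Introduction}

Fix $n \geq 3$ and let $F_n$ be a free group of rank $n$. The {\em Torelli group} $\IA_n$
consists of the automorphisms of $F_n$ that act trivially on $F_n^{\text{ab}} = \Z^n$. A basic problem
is to decide which homology groups of $\IA_n$ and of its natural subgroups are
finitely generated. In this paper, we solve this problem in the upper half of the range of
possible degrees for all the higher terms of the Johnson filtration.

\paragraph{The Johnson filtration.}
Write $G = \gamma_1 G \supset \gamma_2 G \supset \cdots$ for the lower central series of a group $G$.
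The {\em Johnson filtration}, which goes back to Andreadakis \cite{Andreadakis}, consists of the groups
\[\IA_n(k) = \ker\bigl(\Aut(F_n) \longrightarrow \Aut(F_n/\gamma_{k+1}F_n)\bigr) \qquad (k \geq 1).\]
We have $\IA_n(1) = \IA_n$ and $\gamma_k \IA_n \subset \IA_n(k)$. Also, $\IA_n(2) = [\IA_n,\IA_n]$;
see \cite{Kawazumi}.

\paragraph{Low degrees.}
Magnus \cite{Magnus} proved that $\IA_n$ is finitely generated. Papadima--Suciu \cite{PapadimaSuciu}
discovered that for large $n$ the second term of the Johnson filtration of $\Out(F_n)$ has finite first Betti number, and
Ershov--He \cite{ErshovHe} and Church--Ershov--Putman \cite{CEP} proved that $\IA_n(k)$ and
$\gamma_k \IA_n$ are finitely generated when $n$ is large compared to $k$. Using their Birman exact
sequence \cite{DayPutmanBirman}, Day--Putman \cite{DayPutmanH2} proved that $\HH_2(\IA_n;\Z)$ is a finitely
generated $\text{GL}_n(\Z)$-module. See \cite{Ershov} for recent work on finite presentability.

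\paragraph{High degrees.}
Krsti\'{c}--McCool \cite{KrsticMcCool} proved that $\IA_3$ is not finitely presentable.
Bestvina--Bux--Margalit \cite{BBM} proved that $\IA_n$ has cohomological dimension $2n-3$ and that
$\HH_{2n-3}(\IA_n;\Z)$ is not finitely generated, and they raised the question of what happens in the
intermediate degrees. Since $\IA_n/\IA_n(k)$ is a finitely generated nilpotent group, their theorem implies that some homology
group of $\IA_n(k)$ is infinitely generated. This argument does not say which one.
For the Torelli group of a closed genus $g$ surface, Gaifullin proved that the homology is finitely generated in
degrees at most $g-2$ \cite{GaifullinFinite} and infinitely generated in each degree from $2g-3$ to the
cohomological dimension \cite{GaifullinInfinite}. Our main theorem is an analogue of the latter
result.

\begin{maintheorem}
\label{maintheorem:johnson}
Let $n \geq 3$ and $k \geq 2$, and let $G$ be a group with $\gamma_k \IA_n \subset G \subset \IA_n(k)$.
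Then $\HH_j(G;\Q)$ is infinite dimensional for all $j$ with $n-1 \leq j \leq 2n-3$.
\end{maintheorem}

The upper bound is optimal, since $\HH_j(G;\Q)=0$ for $j>2n-3$. Neither bound depends on $k$.
We prove nothing about degrees $j \leq n-2$.

\begin{remark}
The Birman exact sequence of \cite{DayPutmanBirman} concerns the subgroup of $\IA_{n+\ell}$ that
fixes the conjugacy classes of $\ell$ basis elements. That subgroup retracts onto $\IA_n$, and the
retraction and its section respect both filtrations. The conclusion of Theorem
\ref{maintheorem:johnson} thus also holds for the higher terms of its two filtrations.
\end{remark}

\paragraph{The Torelli group itself.}
Our method does not decide whether $\HH_j(\IA_n;\Q)$ is infinite dimensional in these degrees. It does
handle the kernel of a natural surjection $\delta\co \IA_n \rightarrow \Z^n$, namely the determinant of the
Magnus representation (see \S \ref{section:magnus}). For a character $\chi\co \Z^n \rightarrow \C^{\times}$,
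let $\C_{\chi \circ \delta}$ be the corresponding one-dimensional representation of $\IA_n$.

\begin{maintheorem}
\label{maintheorem:twisted}
Let $n \geq 3$ and $n-1 \leq j \leq 2n-3$. Then $\HH_j(\ker(\delta);\Q)$ is infinite dimensional.
Moreover, $\HH^j(\IA_n;\C_{\chi \circ \delta}) \neq 0$ for all $\chi$ in a nonempty Zariski open subset of
$(\C^{\times})^n$.
\end{maintheorem}

\paragraph{Finite covers.}
For $\ell \geq 1$, let $\IA_n[\ell] = \delta^{-1}(\ell \Z^n)$. This has index $\ell^n$ in $\IA_n$. Our last theorem says
that its Betti numbers grow at least linearly in the index.

\begin{maintheorem}
\label{maintheorem:growth}
For $n \geq 3$, there is a constant $C$ such that
\[\dim \HH_j(\IA_n[\ell];\Q) \geq \ell^n - C \ell^{n-1} \qquad (\ell \geq 1,\ n-1 \leq j \leq 2n-3).\]
\end{maintheorem}

\paragraph{Volume classes.}
For each nontrivial character $\chi$ of $F_n$, the Magnus representation gives an action of $\IA_n$ on an affine
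space of dimension $n-1$. The signed volumes of simplices in an orbit form an $(n-1)$-cocycle. In the language of affine
manifolds, this is the top exterior power of the radiance obstruction; see Goldman--Hirsch \cite{GoldmanHirsch}.
We multiply it by up to $n-2$ coordinates of the $k^{\text{th}}$ Johnson homomorphism. The resulting classes
on $\IA_n(k)$ are eigenvectors for $\IA_n$, and the eigenvalues change with $\chi$. To prove Theorem
\ref{maintheorem:johnson}, it is thus enough to show that infinitely many of them are nonzero. The idea of
detecting the homology of infinite covers with families of characters is due to Dwyer--Fried \cite{DwyerFried}.

\paragraph{Finding cycles.}
The bulk of the paper is the construction of cycles on which these classes do not vanish. There are three steps.
We first find an abelian cycle of nonzero volume in a group of triangular partial conjugations. This cycle does not lie deep in the
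Johnson filtration. However, the twisted homology of the triangular group is concentrated in one degree, and this lets us lift
the cycle to every term of the lower central series. Finally, the triangular group only multiplies its
basis elements on the right, and we gain $n-2$ more degrees by also multiplying them on the left. The new automorphisms do not
commute with the old ones, so each new degree meets an obstruction. We kill it by an eigenvalue argument.

\paragraph{Outline.}
We construct our cohomology classes in \S \ref{section:classes}, which ends with the statement that they are nonzero
(Theorem \ref{theorem:nonzero}). We deduce Theorems \ref{maintheorem:johnson}--\ref{maintheorem:growth} from this in
\S \ref{section:deduce}. After some preliminaries in \S \ref{section:prelim}, we prove Theorem \ref{theorem:nonzero}
in \S \ref{section:cycles}.

\section{The cohomology classes}
\label{section:classes}

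In this section, we construct the classes that we will use. For the rest of the paper, set $m = n-1$ and
write the basis of $F_n$ as
\[\{a,b,x_2,\ldots,x_m\}.\]
Homology has coefficients in $\Q$ unless otherwise indicated, and all actions are left actions. If $K$ is a field and
$\rho\co G \rightarrow K^{\times}$ is a character, then $K_{\rho}$ denotes the associated one-dimensional $G$-module.

\subsection{The Magnus representation}
\label{section:magnus}

Let $S$ be a free group of finite rank and let $\chi\co S \rightarrow K^{\times}$ be a character. Define $M(S,\chi)$ to be
the $K$-vector space with generators $dg$ for $g \in S$ and relations
\[d(gh) = dg + \chi(g)\, dh \qquad (g,h \in S).\]
By the Fox calculus, the elements $dg$ with $g$ in a basis for $S$ form a basis for $M(S,\chi)$. There is a linear map
$\partial\co M(S,\chi) \rightarrow K$ with $\partial(dg) = \chi(g)-1$. We will often use the identity
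\begin{equation}
\label{eqn:conj}
d(ugu^{-1}) = \chi(u)\, dg + (1-\chi(g))\, du.
\end{equation}
A homomorphism of free groups that is compatible with characters induces a linear map that commutes with $\partial$.
In particular, a group that acts on $S$ and preserves $\chi$ acts on $M(S,\chi)$. Let $\rho_{\chi}$ denote the determinant of
this action. By \eqref{eqn:conj}, the inner automorphism $g \mapsto ugu^{-1}$ has determinant $\chi(u)^{\text{rank}(S)-1}$.

Now take $S = F_n$. Magnus \cite{Magnus} proved that $\IA_n$ is generated by automorphisms that move a single basis element $z$, either by
$z \mapsto z' z (z')^{-1}$ or by $z \mapsto [z',z'']z$, where $z'$ and $z''$ are other basis elements. These have determinants
$\chi(z')$ and $1$, respectively. Taking for $\chi$ the tautological character with values in the fraction field of $\Q[\Z^n]$, we
obtain a surjective homomorphism $\delta\co \IA_n \rightarrow \Z^n$ (cf.\ \cite{Bachmuth}). It satisfies
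\[\rho_{\chi} = \chi \circ \delta \qquad \text{for all $\chi$}.\]
Since $\IA_n(2) = [\IA_n,\IA_n]$, we have $\IA_n(2) \subset \ker(\delta)$. For $k \geq 1$, set
\[L_k = \gamma_k \IA_n \cap \ker(\delta) \quad \text{and} \quad U_k = \IA_n(k) \cap \ker(\delta).\]
Thus $L_1 = U_1 = \ker(\delta)$, while $L_k = \gamma_k \IA_n$ and $U_k = \IA_n(k)$ for $k \geq 2$.

\subsection{The volume class}
\label{section:volume}

Assume that $S$ has rank $m+1$ and has an ordered basis whose first element is $a$. Let $\chi$ be a character of $S$ with
$\chi(a) \neq 1$, and let $G$ be a group that acts on $S$ and preserves $\chi$. Set $v = (\chi(a)-1)^{-1} da$, so $\partial(v) = 1$. Define
\[\vol_{\chi}(g_1,\ldots,g_m) = \det(v,\ g_1 v,\ g_1 g_2 v,\ \ldots,\ g_1 \cdots g_m v) \qquad (g_1,\ldots,g_m \in G).\]

\begin{lemma}
The cochain $\vol_{\chi}$ is an $m$-cocycle on $G$ with values in $K_{\rho_{\chi}}$.
\end{lemma}
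\begin{proof}
It is the inhomogeneous form of the equivariant cochain $(g_0,\ldots,g_m) \mapsto \det(g_0 v,\ldots,g_m v)$. Any
$m+2$ vectors in $M(S,\chi)$ satisfy
\[\sum_{i=0}^{m+1} (-1)^i \det(v_0,\ldots,\widehat{v_i},\ldots,v_{m+1})\, v_i = 0.\]
Taking $v_i = g_i v$ and applying $\partial$ gives the cocycle identity.
\end{proof}

If $G$ acts trivially on $S^{\text{ab}}$, then it preserves every $\chi$. In this case, for fixed $g_1,\ldots,g_m$ the function
\begin{equation}
\label{eqn:polynomial}
\chi \longmapsto (\chi(a)-1)^{m+1} \vol_{\chi}(g_1,\ldots,g_m)
\end{equation}
is a Laurent polynomial with integer coefficients in the values of $\chi$ on the basis.

\subsection{The Johnson classes}
\label{section:johnsonclasses}

Fix $k \geq 1$ and let
\[w = [a,[a,\ldots,[a,b]\ldots]] \in \gamma_{k+1}\langle a,b \rangle\]
be the iterated commutator in which $a$ appears $k$ times. It has infinite order modulo $\gamma_{k+2}\langle a,b\rangle$.
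We can thus choose a homomorphism $\nu\co \gamma_{k+1}\langle a,b \rangle \rightarrow \Q$ that vanishes on $\gamma_{k+2}\langle a,b\rangle$ and
satisfies $\nu(w)=1$. Let $\text{pr}\co F_n \rightarrow \langle a,b \rangle$ be the retraction that kills the $x_i$. For $2 \leq i \leq m$, define
\[\theta_i\co \IA_n(k) \rightarrow \Q, \qquad \theta_i(f) = \nu\bigl(\text{pr}(f(x_i)x_i^{-1})\bigr).\]
This is a coordinate of the $k^{\text{th}}$ Johnson homomorphism, so it is a homomorphism and is invariant under conjugation by $\IA_n$.
For $J \subset \{2,\ldots,m\}$, let $\theta_J \in \HH^{|J|}(\IA_n(k);\Q)$ be the cup product of the $\theta_i$ with $i \in J$, taken in increasing order.

We now have classes $\vol_{\chi} \cup\, \theta_J \in \HH^{m+|J|}(U_k;K)$. As $J$ varies, their degrees take all values from $m = n-1$ to
$2m-1 = 2n-3$. Our main technical result is as follows.

\begin{theorem}
\label{theorem:nonzero}
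For all $k \geq 1$ and $J \subset \{2,\ldots,m\}$, there exist a character $\chi\co F_n \rightarrow \Q^{\times}$ with $\chi(a) \neq 1$ and a
class $z \in \HH_{m+|J|}(L_k)$ such that $\langle \vol_{\chi} \cup\, \theta_J, z \rangle \neq 0$.
\end{theorem}

\section{Infinite generation}
\label{section:deduce}

In this section, we assume Theorem \ref{theorem:nonzero} and deduce our main theorems. Fix $k \geq 1$ and $n-1 \leq j \leq 2n-3$.
Choose $J$ with $m+|J| = j$, and let $z$ be as in Theorem \ref{theorem:nonzero}. By \eqref{eqn:polynomial}, there is a nonzero
Laurent polynomial $p$ in $n$ variables such that
\begin{equation}
\label{eqn:generic}
p(\chi) \neq 0 \quad \Longrightarrow \quad \chi(a) \neq 1 \ \text{ and } \ \langle \vol_{\chi} \cup\, \theta_J, z \rangle \neq 0
\end{equation}
for all characters $\chi\co F_n \rightarrow \C^{\times}$.

\begin{proof}[Proof of Theorem \ref{maintheorem:johnson}]
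We prove that $\HH_j(G)$ is infinite dimensional whenever $k \geq 1$ and $L_k \subset G \subset U_k$. For a rational character $\chi$ with
$p(\chi) \neq 0$, let $f_{\chi}\co \HH_j(L_k) \rightarrow \Q$ be evaluation of $\vol_{\chi} \cup\, \theta_J$. It is nonzero by \eqref{eqn:generic}.
The group $\IA_n$ acts on $L_k$ by conjugation. The class $\theta_J$ is invariant and $\vol_{\chi}$ is restricted from
$\HH^m(\IA_n;\Q_{\chi \circ \delta})$, so
\[f_{\chi}(g \cdot z') = \chi(\delta(g))\, f_{\chi}(z') \qquad (g \in \IA_n,\ z' \in \HH_j(L_k)).\]
Since $\delta$ is surjective, the characters $\chi \circ \delta$ are distinct. The infinitely many functionals $f_{\chi}$ are therefore linearly independent.
They all factor through $\HH_j(U_k)$, and hence through $\HH_j(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:twisted}]
Take $k=1$. The first assertion was just proved. For the second, note that $\vol_{\chi} \cup\, \theta_J$ is defined in
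$\HH^j(\IA_n;\C_{\chi \circ \delta})$, and by \eqref{eqn:generic} it is nonzero when $p(\chi) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:growth}]
Again take $k=1$. Shapiro's lemma gives
\[\HH^j(\IA_n[\ell];\C) \cong \bigoplus_{\chi^{\ell}=1} \HH^j(\IA_n;\C_{\chi \circ \delta}).\]
There are $\ell^n$ summands. The polynomial $p$ vanishes on at most $C \ell^{n-1}$ of these characters, where $C$ depends only on $p$.
All other summands are nonzero.
\end{proof}

\section{Preliminaries for the proof of Theorem \ref{theorem:nonzero}}
\label{section:prelim}

This section has three parts. In \S \ref{section:nilpotent} we discuss nilpotent covers, in \S \ref{section:triangular} we introduce the groups that will
carry our cycles, and in \S \ref{section:twistedhomology} we study their twisted homology.

\subsection{Nilpotent covers}
\label{section:nilpotent}

Let $\Gamma$ be a finitely generated nilpotent group and let $\rho\co \Gamma \rightarrow \Q^{\times}$ be a character. Recall that $\Q[\Gamma]$ is
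Noetherian \cite{Hall}. Call a $\Q[\Gamma]$-module {\em $\rho$-null} if it has no subquotient isomorphic to $\Q_{\rho}$. Submodules, quotients,
extensions, and arbitrary direct sums of $\rho$-null modules are $\rho$-null. The following is a form of a theorem of Dwyer \cite{Dwyer}. We include the short proof.

\begin{lemma}
\label{lemma:null}
Let $W$ be a finitely generated $\Q[\Gamma]$-module with $\HH_0(\Gamma;W \otimes \Q_{\rho^{-1}})=0$. Then $W$ is $\rho$-null and
$\HH_i(\Gamma;W \otimes \Q_{\rho^{-1}})=0$ for all $i$.
\end{lemma}
\begin{proof}
We can assume that $\rho$ is trivial. We induct on the length of a central series for $\Gamma$ with cyclic quotients. If $\Gamma = 1$, then $W=0$.
Otherwise, let $Z = \langle t \rangle$ be the smallest nontrivial term of the series.

Assume that $W$ has a trivial subquotient $T \cong \Q$. Replacing $W$ by a quotient, we can arrange that $T$ is a submodule that is contained in every nonzero
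submodule. Since $W$ is Noetherian, for large $r$ the kernel and the image of the endomorphism $(t-1)^r$ intersect trivially. The kernel contains $T$, so the
image is $0$. It follows that $W$ has a finite filtration whose graded pieces are quotients of $W/(t-1)W$. By induction this $\Q[\Gamma/Z]$-module has no trivial
subquotient, which is a contradiction.

Each $\HH_q(Z;W)$ is a subquotient of $W$, so it is finitely generated and has no trivial quotient. The second conclusion now follows from induction and the
Hochschild--Serre spectral sequence.
\end{proof}

\begin{lemma}
\label{lemma:cover}
Let $P$ be a group with a finite $K(P,1)$ and let $N$ be the kernel of a surjection $P \rightarrow \Gamma$. Assume that $\HH_i(P;\Q_{\rho^{-1}})=0$ for $i<m$.
Then $\HH_m(N)$ is a finitely generated $\Q[\Gamma]$-module, and the natural map
\[\HH_0(\Gamma;\HH_m(N) \otimes \Q_{\rho^{-1}}) \longrightarrow \HH_m(P;\Q_{\rho^{-1}})\]
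is an isomorphism.
\end{lemma}
\begin{proof}
Every $\HH_q(N)$ is finitely generated since $\Q[\Gamma]$ is Noetherian. Consider the spectral sequence
\[E^2_{pq} = \HH_p(\Gamma;\HH_q(N) \otimes \Q_{\rho^{-1}}) \Rightarrow \HH_{p+q}(P;\Q_{\rho^{-1}}).\]
If all rows below row $q$ vanish, then $E^2_{0q} = \HH_q(P;\Q_{\rho^{-1}})$. For $q<m$ this is $0$, so row $q$ vanishes by Lemma \ref{lemma:null}.
Thus all rows below row $m$ vanish, and the lemma follows.
\end{proof}

\subsection{Triangular groups}
\label{section:triangular}

Fix $J \subset \{2,\ldots,m\}$. Define free groups
\[A_1 = \langle a,b \rangle \quad \text{and} \quad
A_i = \begin{cases} \langle y_i, w_i \rangle & \text{if $i \in J$},\\ \langle y_i \rangle & \text{if $i \notin J$} \end{cases} \qquad (2 \leq i \leq m).\]
Set $S_j = A_1 \ast \cdots \ast A_j$ and $S^J = S_m$. The group $S^{\es}$ has rank $m+1$, with ordered basis $a,b,y_2,\ldots,y_m$.

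For $1 \leq j \leq m$, define a homomorphism $\phi_j\co S_j \rightarrow \Aut(S^J)$ as follows.
\begin{itemize}
\item For $j<m$, the automorphism $\phi_j(u)$ takes $g \in A_{j+1}$ to $u^{-1} g u$ and fixes the other $A_i$.
\item The automorphism $\phi_m(u)$ takes every $g \in S^J$ to $u g u^{-1}$.
\end{itemize}
We call $\phi_j(S_j)$ the {\em $j^{\text{th}}$ level}. Also, for $i \in J$ and $c \in A_i$, let $\alpha_i(c)$ be the automorphism that takes $g \in A_i$ to
$c g c^{-1}$ and fixes the other factors. If $f$ is either some $\alpha_i(c)$ or an element of a level below the $j^{\text{th}}$, then $f$ preserves $S_j$ and
\begin{equation}
\label{eqn:relation}
f \phi_j(u) f^{-1} = \phi_j(f(u)) \qquad (u \in S_j).
\end{equation}
Let $P_J$ be the group generated by all the levels. If $\phi_m(u_m) \cdots \phi_1(u_1) = 1$, then by examining its effect on $A_1, A_2,\ldots,A_m$ in turn we see that
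$u_m,u_1,\ldots,u_{m-1}$ are trivial. Thus $P_J$ is an iterated semidirect product
\[P_J = S_m \rtimes (S_{m-1} \rtimes (\cdots \rtimes S_1)).\]
It has a finite $K(P_J,1)$ of dimension $m$. It is a variant of the upper triangular McCool group studied in \cite{CPVW}. Using the $\alpha_i$, form the group
\[Q_J = P_J \rtimes \prod_{i \in J} A_i.\]
This acts on $S^J$, and acts trivially on its abelianization.

For $J' \subset J$, the inclusion $S^{J'} \rightarrow S^J$ has a retraction that kills $w_i$ for $i \in J \setminus J'$. Applying these maps to each level, we get an inclusion
$P_{J'} \rightarrow P_J$ and a retraction $P_J \rightarrow P_{J'}$. Killing $w_l$ makes $A_l$ abelian, so it makes $\alpha_l$ trivial. We therefore have surjections
\[\pi_l\co Q_J \rightarrow Q_{J \setminus \{l\}} \times A_l \quad (l \in J) \qquad \text{and} \qquad \pi\co Q_J \rightarrow P_{\es} \times \prod_{i \in J} A_i.\]

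\subsection{Twisted homology}
\label{section:twistedhomology}

Call a character $\chi\co S^J \rightarrow \Q^{\times}$ {\em admissible} if $\chi(a)=2$ and $\chi(b)=1$ and $\chi(w_i)=1$ for all $i \in J$. Such a character is determined by the
numbers $\chi(y_i)$, and we use the same letter for the corresponding characters for all $J$. Let $\rho$ be the determinant of the action of $P_{\es}$ on
$M(S^{\es},\chi)$. Pull $\rho$ back to $Q_J$ using $\pi$, so it is trivial on $\alpha_i(A_i)$. By \eqref{eqn:conj},
\begin{equation}
\label{eqn:weights}
\rho^{-1}(\phi_j(u)) = \chi(u)^{e_j}, \qquad \text{where } e_1 = \cdots = e_{m-1} = 1 \text{ and } e_m = -m.
\end{equation}
For $D \subset \{1,\ldots,m\}$, set $e(D) = \sum_{i \in D} e_i$. The key point in the following lemma is that
\begin{equation}
\label{eqn:nonresonant}
e(D) \neq 0 \qquad \text{for all nonempty $D$}.
\end{equation}

\begin{lemma}
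\label{lemma:twisted}
Let $\chi$ be admissible.
\begin{itemize}
\item[(a)] We have $\HH_i(P_J;\Q_{\rho^{-1}})=0$ for $i \neq m$.
\item[(b)] If $l \in J$ and $\chi(y_l) \neq \pm 1$, then $1$ is not an eigenvalue of the action of $\alpha_l(y_l)$ on the kernel of the map
$\HH_m(P_J;\Q_{\rho^{-1}}) \rightarrow \HH_m(P_{J \setminus \{l\}};\Q_{\rho^{-1}})$ induced by the retraction.
\end{itemize}
\end{lemma}
\begin{proof}
We apply the Fox calculus one level at a time, as in \cite{CohenSuciu}. Let $I(S_j)$ be the augmentation ideal of $\Z[S_j]$, regarded as a free right module.
For an $S_j$-module $V$, the map $I(S_j) \otimes_{S_j} V \rightarrow V$ has kernel $\HH_1(S_j;V)$ and cokernel $\HH_0(S_j;V)$.
Let $Q^{<j}$ be the subgroup of $Q_J$ generated by the $\alpha_i(A_i)$ and the levels below the $j^{\text{th}}$. Thus $Q^{<j+1} = S_j \rtimes Q^{<j}$. Define $Q^{<j}$-modules $V_j$ by
\[V_{m+1} = \Q_{\rho^{-1}} \quad \text{and} \quad V_j = I(S_j) \otimes_{S_j} V_{j+1}.\]
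Here $f \in Q^{<j}$ takes $(g-1) \otimes v$ to $(f(g)-1) \otimes f v$.

A {\em labeling} for $V_j$ is a choice of a basis element $g_i$ of $S_i$ for each $j \leq i \leq m$. Given a labeling, call $i$ a {\em child} of $h \geq 1$ if $g_i \in A_{h+1}$.
This forces $h<i$, and each index is a child of at most one index. Let $D(h)$ consist of $h$ and all its descendants. For $l \in J$, let $D_l$ be the union of the sets $D(i)$ with $g_i = w_l$.

\begin{claim}
\label{claim:factors}
The module $V_j$ has a filtration with one-dimensional quotients indexed by the labelings. On the quotient indexed by a given labeling, $\phi_h(u)$ acts by
$\chi(u)^{e(D(h))}$ for $h<j$, and $\alpha_l(c)$ acts by $\chi(c)^{-e(D_l)}$.
\end{claim}

For $j=m+1$, this is \eqref{eqn:weights}. Assume it for $V_{j+1}$ and let $V$ be one of the one-dimensional quotients. Since $I(S_j) \otimes_{S_j} -$ is exact, it is enough to
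filter $I(S_j) \otimes_{S_j} V$. The group $S_j$ acts on $V$ by $\psi = \chi^{e(D(j))}$. Write $[g] = (g-1) \otimes 1$. We have $[gh] = \psi(h)[g]+[h]$, and hence
\[[u g u^{-1}] = \psi(u)^{-1}\bigl([g] + (\psi(g)-1)[u]\bigr).\]
Order the basis of $S_j$ as $a,b,w_2,y_2,w_3,y_3,\ldots$, omitting $w_i$ for $i \notin J$. The action of $Q^{<j}$ on the corresponding basis elements $[g]$ is triangular. Apart from
the scalar by which it acts on $V$, the diagonal entries are as follows.
\begin{itemize}
\item For $\phi_h(u)$, the entry at $[g]$ is $\psi(u)$ if $g \in A_{h+1}$ and is $1$ otherwise.
\item For $\alpha_l(c)$, the entry at $[w_l]$ is $\psi(c)^{-1}$, and all other entries are $1$. Here we use that $\psi(w_l)=1$ and that $c$ commutes with $y_l$ modulo $w_l$.
\end{itemize}
Choosing a label $g_j \in A_{h+1}$ adds the disjoint set $D(j)$ to $D(h)$, and choosing $g_j = w_l$ also adds it to $D_l$. It changes none of the other sets that appear in the claim. This proves the claim.

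Let $P^{\geq j}$ be the group generated by the levels $j,\ldots,m$. We show by downward induction that the homology of $P^{\geq j}$ with coefficients in $\Q_{\rho^{-1}}$ is concentrated in degree $m-j+1$,
where it is a submodule $W_j$ of $V_j$. This is trivial for $j=m+1$. Assume it for $j+1$. By Claim \ref{claim:factors} and \eqref{eqn:nonresonant}, every eigenvalue of $\phi_j(a)$ on $V_{j+1}$ is a power
of $2$ with nonzero exponent. Thus $\HH_0(S_j;W_{j+1})=0$. Since $P^{\geq j} = P^{\geq j+1} \rtimes S_j$, its only homology group is
\[W_j = \HH_1(S_j;W_{j+1}) \subset I(S_j) \otimes_{S_j} W_{j+1} \subset V_j.\]
The case $j=1$ is (a).

Let $V_1'$ be the analogue of $V_1$ for $J \setminus \{l\}$. The construction is natural, so the kernel in (b) embeds in the kernel of a surjection $V_1 \rightarrow V_1'$ that is equivariant for
$\alpha_l(y_l)$. This element acts trivially on $V_1'$, whose dimension is the number of labelings that do not use $w_l$. By Claim \ref{claim:factors}, its eigenvalues on the kernel are therefore the numbers
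$\chi(y_l)^{-e(D_l)}$ for the labelings that use $w_l$. For these $D_l$ is nonempty, so (b) follows from \eqref{eqn:nonresonant}.
\end{proof}

\section{Constructing the cycles}
\label{section:cycles}

In this section, we prove Theorem \ref{theorem:nonzero}. We find a cycle of degree $m$ in \S \ref{section:bottom}, raise its degree in \S \ref{section:raise}, and
move the result into $\Aut(F_n)$ in \S \ref{section:transfer}. Fix $k \geq 1$ and set
\[N_{\es} = \gamma_{k+1} P_{\es}.\]
Each level of $P_{\es}$ acts trivially on the abelianizations of the higher levels. Falk--Randell \cite{FalkRandell} proved that if $B$ acts trivially on $A^{\text{ab}}$, then
$\gamma_r(A \rtimes B) = \gamma_r A \rtimes \gamma_r B$. Thus $N_{\es}$ is the product of the groups $\phi_j(\gamma_{k+1} S_j)$.

\subsection{The lowest degree}
\label{section:bottom}

The group $P_{\es}$ acts on the free group $S^{\es}$ of rank $m+1$, so it has the volume classes from \S \ref{section:volume}. Their restrictions to $N_{\es}$ have trivial coefficients.

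\begin{lemma}
\label{lemma:bottom}
There exist integers $r_2,\ldots,r_m \geq 1$ such that for the admissible character $\chi$ with $\chi(y_i) = 2^{r_i}$, the class $\vol_{\chi}$ is nonzero on $\HH_m(N_{\es})$.
\end{lemma}
\begin{proof}
First consider the admissible character $\chi_0$ with $\chi_0(y_i)=1$ for all $i$, and let $\rho_0$ be its determinant character. Set $y_1 = b$. For $1 \leq i \leq m$, define
\[\tau_i = \phi_m(y_i)\, \phi_{m-1}(y_i) \cdots \phi_i(y_i) \in P_{\es}.\]
This automorphism takes $g \in \langle a,y_1,\ldots,y_{i-1} \rangle$ to $y_i g y_i^{-1}$ and fixes $y_i,\ldots,y_m$. The $\tau_i$ therefore commute. By \eqref{eqn:conj}, they act on $M(S^{\es},\chi_0)$ via
\[\tau_i(da) = da - dy_i \quad \text{and} \quad \tau_i(dy_l) = dy_l \qquad (1 \leq l \leq m).\]
In particular, $\rho_0(\tau_i)=1$. The value of $\vol_{\chi_0}$ on the abelian cycle
\[\sum_{\sigma \in \mathfrak{S}_m} \text{sgn}(\sigma)\, [\tau_{\sigma(1)} | \cdots | \tau_{\sigma(m)}]\]
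is $(-1)^m m!$. Thus $\vol_{\chi_0}$ is nonzero on $\HH_m(P_{\es};\Q_{\rho_0^{-1}})$. By Lemmas \ref{lemma:cover} and \ref{lemma:twisted}(a), this group is spanned by the image of
$\HH_m(N_{\es})$. We can hence find $z \in \HH_m(N_{\es})$ with $\langle \vol_{\chi_0},z \rangle \neq 0$.

For admissible $\chi$, the number $\langle \vol_{\chi},z \rangle$ is a Laurent polynomial in $\chi(y_2),\ldots,\chi(y_m)$, and we have just seen that this polynomial is nonzero.
The points $(2^{r_2},\ldots,2^{r_m})$ with $r_i \geq 1$ are Zariski dense, so it is nonzero at one of them.
\end{proof}

For the rest of the paper, fix $r_i$ and $\chi$ as in Lemma \ref{lemma:bottom}, and let $\rho$ be the associated determinant character.

\subsection{Raising the degree}
\label{section:raise}

For $i \in J$, let $E_i \subset A_i$ be the normal closure of $w_i$ and let $\eta_i\co A_i \rightarrow \Z$ be the exponent sum of $w_i$. Define normal subgroups of $Q_J$ by
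\[N_J = \pi^{-1}(N_{\es}) \subset P_J \quad \text{and} \quad G_J = \pi^{-1}\Bigl(N_{\es} \times \prod_{i \in J} E_i\Bigr) = N_J \rtimes \prod_{i \in J} E_i.\]
These are iterated extensions of free groups, of cohomological dimensions at most $m$ and $m+|J|$, respectively. Using $\pi$, regard $\vol_{\chi}$ and the $\eta_i$ as classes on $Q_J$. Let $\eta_J$ be the cup product
of the $\eta_i$, and let
\[f_J\co \HH_{m+|J|}(G_J) \rightarrow \Q\]
be evaluation of $\vol_{\chi} \cup\, \eta_J$. This class is defined on $Q_J$ with coefficients in $\Q_{\rho}$, so $f_J$ is a map of $Q_J$-modules to $\Q_{\rho}$.

\begin{lemma}
\label{lemma:raise}
For all $J \subset \{2,\ldots,m\}$, we have $f_J \neq 0$.
\end{lemma}
\begin{proof}
We induct on $|J|$. The case $J = \es$ is Lemma \ref{lemma:bottom}. Otherwise, choose $l \in J$ and set $J' = J \setminus \{l\}$ and $d = m+|J'|$. Define
\[E' = \prod_{i \in J'} E_i \quad \text{and} \quad G' = N_J \rtimes E',\]
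so $G_J = G' \rtimes E_l$. The map $\pi_l$ restricts to a retraction $G' \rightarrow G_{J'}$. We thus have a short exact sequence
\begin{equation}
\label{eqn:ses}
0 \longrightarrow W \longrightarrow \HH_d(G') \longrightarrow \HH_d(G_{J'}) \longrightarrow 0
\end{equation}
of modules over $Q_J/G' \cong (P_{\es}/N_{\es}) \times \Z^{J'} \times A_l$. The group $A_l$ acts trivially on the last term. Consider the finitely generated nilpotent subgroup
\[\Gamma = (P_{\es}/N_{\es}) \times \langle y_l \rangle.\]

\begin{claim}
\label{claim:null}
The $\Q[\Gamma]$-module $W$ is $\rho$-null.
\end{claim}

Let $W_0$ be the kernel of the map $\HH_m(N_J) \rightarrow \HH_m(N_{J'})$. This map is split by the inclusion $N_{J'} \rightarrow N_J$, and the splitting is equivariant for $P_{\es}/N_{\es}$.
Lemmas \ref{lemma:cover} and \ref{lemma:twisted}(a) therefore show that $W_0$ is finitely generated and that
\[\HH_0(P_{\es}/N_{\es};W_0 \otimes \Q_{\rho^{-1}}) \cong \ker\bigl(\HH_m(P_J;\Q_{\rho^{-1}}) \rightarrow \HH_m(P_{J'};\Q_{\rho^{-1}})\bigr).\]
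By Lemma \ref{lemma:twisted}(b), the element $y_l \in \Gamma$ has no nonzero coinvariants on this finite dimensional vector space. Thus $\HH_0(\Gamma;W_0 \otimes \Q_{\rho^{-1}})=0$, and
$W_0$ is $\rho$-null by Lemma \ref{lemma:null}.

For dimension reasons, $\HH_d(G') = \HH_{|J'|}(E';\HH_m(N_J))$, and similarly for $G_{J'}$. Since $E'$ is a product of $|J'|$ free groups, the functor $\HH_{|J'|}(E';-)$ is left exact and naturally embeds
in a direct sum of copies of its argument. It follows that $W = \HH_{|J'|}(E';W_0)$ embeds in a direct sum of copies of $W_0$. The groups $\Gamma$ and $E'$ commute in
$Q_J/N_J \cong (P_{\es}/N_{\es}) \times \prod_{i \in J} A_i$, so this embedding is $\Gamma$-equivariant. The claim follows.

Again for dimension reasons, $\HH_{d+1}(G_J) = \HH_1(E_l;\HH_d(G'))$. The long exact sequence in $E_l$-homology associated to \eqref{eqn:ses} thus contains a segment of $\Q[\Gamma]$-modules
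\[\HH_{d+1}(G_J) \stackrel{(\pi_l)_{\ast}}{\longrightarrow} \HH_d(G_{J'}) \otimes \HH_1(E_l) \longrightarrow \HH_0(E_l;W).\]
The last term is a quotient of $W$, so by Claim \ref{claim:null} the cokernel of $(\pi_l)_{\ast}$ is $\rho$-null. By induction, $f_{J'} \otimes \eta_l$ is a nonzero $\Gamma$-equivariant map from the middle
term to $\Q_{\rho}$. It cannot factor through this cokernel, so it is nonzero on the image of $(\pi_l)_{\ast}$. Since $f_J = \pm (f_{J'} \otimes \eta_l) \circ (\pi_l)_{\ast}$, the lemma follows.
\end{proof}

\subsection{Mapping to $\Aut(F_n)$}
\label{section:transfer}

Let $w \in \gamma_{k+1}\langle a,b \rangle$ be as in \S \ref{section:johnsonclasses}. Define a homomorphism $\iota\co S^J \rightarrow F_n$ by
\[\iota(a) = a, \qquad \iota(b) = b, \qquad \iota(y_i) = x_i^{-1} a^{r_i} x_i, \qquad \iota(w_i) = x_i^{-1} w x_i.\]
For $i \geq 2$ and $c \in A_i$, set $\overline{c} = x_i \iota(c) x_i^{-1} \in \langle a,b \rangle$. Define automorphisms of $F_n$ as follows, where basis elements that are not mentioned are fixed:
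\begin{align*}
\Phi(\phi_j(u)) &\co\ x_{j+1} \mapsto x_{j+1}\, \iota(u) && (j<m,\ u \in S_j),\\
\Phi(\phi_m(u)) &\co\ g \mapsto \iota(u)\, g\, \iota(u)^{-1} \text{ for all $g \in F_n$} && (u \in S_m),\\
\Phi(\alpha_i(c)) &\co\ x_i \mapsto \overline{c}^{\,-1} x_i && (i \in J,\ c \in A_i).
\end{align*}
Each line defines homomorphisms, and for each of these generators $f$ we have $\Phi(f) \circ \iota = \iota \circ f$. Moreover, $\iota(S_j) \subset \langle a,b,x_2,\ldots,x_j \rangle$, and left and right
multiplications of a basis element by words in the earlier basis elements commute. It follows that the relations \eqref{eqn:relation} are preserved and that the images of distinct $\alpha_i$ commute.
We thus get a homomorphism $\Phi\co Q_J \rightarrow \Aut(F_n)$ for which $\iota$ is equivariant.

The group $G_J$ is generated by the $\alpha_i(E_i)$ and by its intersections with the levels. If $\phi_j(u) \in G_J$, then $u$ lies in the product of $\gamma_{k+1} S_j$ and the normal closure of the $w_i$ in $S_j$. Hence
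\begin{equation}
\label{eqn:deep}
\iota(u) \in \gamma_{k+1}\langle a,b,x_2,\ldots,x_j \rangle.
\end{equation}
Similarly, $\overline{c} \in \gamma_{k+1}\langle a,b \rangle$ for $c \in E_i$.

\begin{lemma}
\label{lemma:image}
We have $\Phi(G_J) \subset L_k$.
\end{lemma}
\begin{proof}
Let $x$ be a basis element of $F_n$ and let $B$ be the subgroup generated by the other basis elements. For $u \in B$, let $R(u)$ and $C(u)$ be the automorphisms that fix $B$ and take $x$ to $xu$ and to $u^{-1}xu$,
respectively. Then $C(g) \in \IA_n$ and $C(g) R(u) C(g)^{-1} = R(gug^{-1})$. Since $R(\gamma_2 B) \subset \IA_n$, induction shows that $R(\gamma_{k+1}B) \subset \gamma_k \IA_n$. The same holds for left multiplications.
Also, inner automorphisms by elements of $\gamma_{k+1}F_n$ lie in $\gamma_k \IA_n$. Finally, all of these automorphisms have determinant $1$ on every $M(F_n,\chi')$, so they lie in $\ker(\delta)$. Now apply \eqref{eqn:deep}.
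\end{proof}

It remains to compare the classes from \S \ref{section:classes} with the classes on $G_J$ used in Lemma \ref{lemma:raise}. We start with the Johnson classes.

\begin{lemma}
\label{lemma:comparejohnson}
In $\HH^{m+|J|}(G_J;\Q)$, we have $\vol_{\chi} \cup\, \Phi^{\ast}\theta_J = \pm \vol_{\chi} \cup\, \eta_J$.
\end{lemma}
\begin{proof}
For $i \in J$, write $\Phi^{\ast}\theta_i = \zeta_i - \eta_i$. If $c \in E_i$, then $\nu(\overline{c}) = \eta_i(c)$. Thus the homomorphism $\zeta_i\co G_J \rightarrow \Q$ vanishes on $\alpha_l(E_l)$ for all $l \in J$.
It also vanishes on the intersection of $G_J$ with every level except possibly level $i-1$. For level $m$ this follows from \eqref{eqn:deep}, and the other levels fix $x_i$. Since $S_{i-1}$ does not involve
$w_l$ for $l \geq i$, we deduce that $\zeta_i$ factors through the retraction $G_J \rightarrow G_{J \setminus \{l\}}$ for all $l \in J$ with $l \geq i$.

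Now expand the product of $\vol_{\chi}$ with the classes $\zeta_i - \eta_i$. Consider a term that involves some $\zeta_i$, and let $l$ be the largest such index. Every factor of this term is pulled back from
$G_{J \setminus \{l\}}$. That group has cohomological dimension less than $m+|J|$, so the term vanishes. The only remaining term is $\pm \vol_{\chi} \cup\, \eta_J$.
\end{proof}

The volume class on $G_J$ is not the pullback of a volume class on $\IA_n$. However, we will see that it is a limit of multiples of such pullbacks, and this is enough.

\begin{proof}[Proof of Theorem \ref{theorem:nonzero}]
By Lemmas \ref{lemma:raise} and \ref{lemma:comparejohnson}, there is a cycle $z$ of degree $m+|J|$ in the rational bar complex of $G_J$ with
\begin{equation}
\label{eqn:start}
\langle \vol_{\chi} \cup\, \Phi^{\ast}\theta_J, z \rangle \neq 0.
\end{equation}
For $\sigma = (\sigma_2,\ldots,\sigma_m) \in \Q^{m-1}$, let
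\[p_{\sigma}\co M(S^J,\chi) \rightarrow M(S^{\es},\chi)\]
be the linear map that fixes $da$ and $db$ and the $dy_i$, and takes $dw_i$ to $\sigma_i\, dw$. Here we regard $w$ as an element of $A_1$. Define a cochain on $G_J$ by
\[\vol^{\sigma}(g_1,\ldots,g_m) = \det\bigl(p_{\sigma}(da),\ p_{\sigma}(g_1\, da),\ \ldots,\ p_{\sigma}(g_1 \cdots g_m\, da)\bigr).\]
The value $F(\sigma)$ of the cochain $\vol^{\sigma} \cup\, \Phi^{\ast}\theta_J$ on $z$ is a polynomial in $\sigma$. The map $p_0$ is induced by the retraction $S^J \rightarrow S^{\es}$, so
$\vol^0 = \vol_{\chi}$, and $F(0) \neq 0$ by \eqref{eqn:start}. We can thus choose $\sigma$ such that $F(\sigma) \neq 0$ and all the $\sigma_i$ are nonzero.

Define a character $\chi'\co F_n \rightarrow \Q^{\times}$ by $\chi'(a)=2$ and $\chi'(b)=1$ and $\chi'(x_i) = \sigma_i^{-1}$. We have $\chi' \circ \iota = \chi$, so $\iota$ induces a $G_J$-equivariant map
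$\iota_{\ast}\co M(S^J,\chi) \rightarrow M(F_n,\chi')$. It fixes $da$ and $db$, and by \eqref{eqn:conj} it satisfies
\[\iota_{\ast}(dy_i) = \sigma_i \bigl(d(a^{r_i}) + (2^{r_i}-1)\, dx_i\bigr) \quad \text{and} \quad \iota_{\ast}(dw_i) = \sigma_i\, dw.\]
The restriction $\kappa$ of $\iota_{\ast}$ to $M(S^{\es},\chi)$ is therefore an isomorphism, and $\iota_{\ast} = \kappa \circ p_{\sigma}$. It follows that
$\Phi^{\ast}\vol_{\chi'} = \det(\kappa) \vol^{\sigma}$ as cochains. We conclude that
\[\langle \vol_{\chi'} \cup\, \theta_J,\ \Phi_{\ast}(z) \rangle = \det(\kappa)\, F(\sigma) \neq 0.\]
By Lemma \ref{lemma:image}, the cycle $\Phi_{\ast}(z)$ is supported on $L_k$. The theorem follows.
\end{proof}

\end{document}
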